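\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\tr}{tr}

\title{When is an $n_3$-configuration geometrically realizable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We determine which combinatorial $n_3$-configurations can be drawn in the real plane with distinct points, distinct straight lines and exactly the prescribed incidences. There are five obstructions. Three are small configurations: the Fano, M\"obius--Kantor and anti-Pappian configurations. The other two are the Pappus and Desargues configurations with one incidence missing, occurring as induced subconfigurations. Realizability can therefore be decided in linear time.

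In 1910, Steinitz suggested that every $n_3$-configuration with $n>10$ is realizable. Dorwart and Gr\"unbaum gave a connected counterexample with $n=16$, whose incidence graph is not $3$-connected. Our result shows that Steinitz was right for all $3$-connected configurations, and it describes all the exceptions. We also prove that the theorems of Pappus and Desargues are the only incidence theorems of the real plane whose figure is a connected $n_3$-configuration.

\section{Introduction}

Configurations of points and lines have been studied since the nineteenth century, when Kantor and Schr\"oter worked out the smallest cases. An \emph{$n_3$-configuration} consists of $n$ abstract points and $n$ abstract lines, with three points on each line, three lines through each point, and at most one line through any two points. It is \emph{geometric} if it can be drawn in the real plane with distinct points and distinct straight lines, so that a point lies on a line exactly when the two are incident. Gr\"unbaum's book \cite{Gr} gives the history of the subject.

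In his thesis, Steinitz gave a ruler construction that achieves all but one of the incidences of a connected $n_3$-configuration \cite{St94}. The construction may also produce incidences that were not asked for. He later wrote that the following appears to be true (\cite[p.~490]{St10}, see also \cite{BGPZ}).

\begin{conjecture}[Steinitz]\label{Steinitz}
Every $n_3$-configuration with $n>10$ is geometric.
\end{conjecture}

This fails even for connected configurations. Dorwart and Gr\"unbaum \cite{DG} described a $16_3$-configuration in which Pappus' theorem forces an unwanted incidence. Its incidence graph is not $3$-connected. This left the questions of which configurations are geometric, and of whether $3$-connectivity repairs the conjecture. See \cite[Chapter~2]{Gr} for a discussion.

The positive results that we know of concern small $n$ or special constructions. Sturmfels and White realized all configurations with $n=11$ and $n=12$ \cite{SW}. Kocay developed an extension method \cite{Ko16} and treated $n=13$ \cite{Ko21}. Boben, Gr\"unbaum, Pisanski and \v{Z}itnik realized the triangle-free configurations with $n\le 18$ \cite{BGPZ}.

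Several other lines of work are close to ours in subject, but are not used here. Sink studied the realization spaces of the $10_3$-configurations as algebraic surfaces \cite{Sink}. Configurations that express incidence theorems were studied by Glynn \cite{Gl07}, and more general incidence theorems by K\"uhne and Larson \cite{KL}. For the realizability of other sparse incidence structures, see \cite{LM,Sparse}.

Our counting arguments resemble the work of Lundqvist, Stokes and \"Ohman on rod configurations \cite{LSO}, which builds on Whiteley's analysis of the linearized incidence equations \cite{Wh}. They answer a question about points in special position by a count on an auxiliary graph. That graph has an extra vertex for each collinear set, and they build in it, step by step, a subgraph whose constraints stay independent in the special position. They assume that a realization exists. We use auxiliary graphs to prove that one exists. We also use two classical ideas: Steinitz's vertex-by-vertex construction, and Poncelet's method of closing a polygon by finding a fixed point of a projectivity.

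In this article we prove that a connected $n_3$-configuration with $n>10$ is geometric unless it contains, as an induced subconfiguration, the Pappus or Desargues configuration with one incidence missing (Theorem~\ref{Main}). In particular, Conjecture~\ref{Steinitz} holds for $3$-connected configurations and for triangle-free configurations.

Configurations with a small cut are realized by gluing. In the others we remove a polygon, realize the rest generically, and close the polygon by solving a quadratic equation. We show that the equation can be given real roots, that one root keeps all points and lines distinct, and that no unwanted incidence appears.

\section{Preliminaries}

All graphs below are finite, simple and bipartite, and each vertex has the \emph{type} point or line. We identify an $n_3$-configuration with its incidence graph, which is a cubic graph on $2n$ vertices without $4$-cycles. Unless stated otherwise, $G$ is a connected $n_3$-configuration with vertex set $V$. \emph{Duality} exchanges the two types.

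An \emph{element} is a point or a line of the complex projective plane. We represent elements by nonzero vectors in $\mathbb{C}^3$, so that incidence means that the bilinear dot product vanishes. Joins and intersections are then cross products. Two distinct points are never both incident with two distinct lines.

A \emph{realization} $x$ of a graph $H$ assigns to each vertex $v$ an element $x_v$ of its type, so that adjacent vertices receive incident elements. It is \emph{injective} if distinct vertices receive distinct elements, and \emph{faithful} if in addition only adjacent vertices receive incident elements. For an injective realization we often write $v$ for $x_v$, and we say that an element \emph{is a vertex} if it equals some $x_v$. A configuration is geometric exactly when it has a real faithful realization.

We use the known classification in small cases. The one non-geometric $10_3$-configuration is called \emph{anti-Pappian} \cite{Gl99}.

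\begin{theorem}[\cite{Sch,SW}, see {\cite[Chapter~2]{Gr}}]\label{Small}
An $n_3$-configuration with $n\le 12$ is geometric if and only if it is not the Fano configuration $7_3$, the M\"obius--Kantor configuration $8_3$ or the anti-Pappian configuration $10_3$.
\end{theorem}

We also use the classical fact that the Fano configuration has no injective realization over $\mathbb{C}$.

\subsection{Parameter counts and stresses}

For a graph $H$, put
\[
f(H)=2|V(H)|-|E(H)|.
\]
Thus $f(G)=n$. For a realization $x$, let $\mathbb{Q}(x)$ be the field generated by the ratios of the coordinates of each $x_v$, and let $t(x)$ be its transcendence degree over $\mathbb{Q}$. We call $x$ \emph{generic} if it is injective and $t(x)=f(H)$, and \emph{excessive} if it is injective and $t(x)>f(H)$.

The \emph{core} of $H$ is its largest subgraph of minimum degree at least three. It is found by repeatedly deleting vertices of degree at most two. We call $H$ \emph{constructible} if its core is empty. Every proper subgraph of a connected cubic graph is constructible.

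\begin{lemma}\label{Count}
Let $x$ be an injective realization of a graph $H$ with core $Z$.
\begin{enumerate}
\item If $x$ is excessive, then $Z$ is nonempty and $x|_Z$ is excessive.
\item If $Z$ is empty, or connected and cubic, then $t(x)\le f(H)+1$.
\item If $Z$ is empty and $x$ is real, then there are real generic realizations of $H$ arbitrarily close to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build $H$ from $Z$ one vertex at a time, joining each new vertex to $d\le2$ earlier ones. Such a step raises $f$ by $2-d$. The new element lies in a projective space of dimension $2-d$ defined over the field of the earlier elements, so $t$ rises by at most $2-d$. Hence
\[
t(x)-f(H)\le t(x|_Z)-f(Z).
\]
This proves 1. A connected cubic graph becomes constructible when an edge is deleted, which gives 2. For 3, repeat the construction with algebraically independent real parameters close to those of $x$.
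\end{proof}

Fix representing vectors for a realization $x$ of $H$. A \emph{stress} is a function $\omega$ on the edges such that $\sum_{w:\,vw\in E(H)}\omega_{vw}x_w=0$ for every vertex $v$. The stresses are the row dependencies of the Jacobian matrix of the incidence equations.

\begin{lemma}\label{Stress}
Let $x$ be an injective realization of $H$.
\begin{enumerate}
\item The support of a nonzero stress has minimum degree at least three.
\item If $x$ is excessive, then it has a nonzero stress.
\item For a stress $\omega$ and a set $A$ of vertices, $\sum\omega_{qm}\,x_qx_m^T=0$, where the sum is over the edges leaving $A$, and $q$ is the point and $m$ the line of the edge.
\item Suppose that $H$ is constructible, $x$ is real and $vw$ is an edge. Then $H-vw$ has real realizations $x'$ arbitrarily close to $x$ in which $x'_v\cdot x'_w$ has either prescribed sign.
\end{enumerate}
\end{lemma}

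\begin{proof}
Part 1 holds because the vectors of two distinct points, or of two distinct lines, are independent. For 2, the vectors of $x$ lie on a variety of solutions of dimension $t(x)+|V(H)|>3|V(H)|-|E(H)|$, so the Jacobian has dependent rows. For 3, the sum of the matrices $\omega_{qm}x_qx_m^T$ over the edges at any one vertex is zero. Add these sums over the points of $A$ and subtract them over the lines of $A$. In 4 there is no nonzero stress, by 1, so the implicit function theorem applies.
\end{proof}

\subsection{Cuts and short cycles}

For $A\subseteq V$, let $\delta(A)$ be the number of edges of $G$ leaving $A$. If $a$ of them leave from points and $b$ from lines, then counting the edges inside $A$ from both sides gives $a\equiv b \pmod 3$.

The cut is \emph{cyclic} if both $A$ and $V\setminus A$ contain cycles. We call $G$ \emph{cyclically $5$-connected} if it has no cyclic cut with $\delta(A)\le4$. A nonempty set $A$ that induces a forest has $\delta(A)\ge|A|+2$. So if $G$ is cyclically $5$-connected, then
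\begin{equation}\label{cut}
\begin{aligned}
\delta(A)&\ge 3 &&\text{if $A$ and $V\setminus A$ are nonempty,}\\
\delta(A)&\ge 5 &&\text{if both have at least three vertices.}
\end{aligned}
\end{equation}

Our auxiliary graphs are obtained from subgraphs of $G$ by adding a few vertices and edges. An edge that does not belong to $G$ is \emph{foreign}. A \emph{foreign end} is an end in $V$ of a foreign edge, and these are counted with multiplicity.

\begin{lemma}\label{Foreign}
Let $Z$ be a graph of minimum degree at least three.
\begin{enumerate}
\item The sum of $\deg v-3$ over the vertices of $Z$ is not equal to $1$.
\item Suppose that the vertices of $Z$ outside $V$ have degree three, and that $Z$ has $s$ foreign ends. Put $A=V(Z)\cap V$. The number of edges of $G$ that leave $A$ at a given vertex is at most the number of foreign ends there. In particular $\delta(A)\le s$. If $Z$ is not cubic, then $\delta(A)\le s-2$.
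\end{enumerate}
\end{lemma}

\begin{proof}
The sums of $\deg v-3$ over the points and over the lines are congruent modulo $3$, which gives 1. If $v\in A$ carries $s_v$ foreign ends, then at most $s_v-(\deg v-3)$ edges of $G$ leave $A$ at $v$. Summing and using 1 gives 2.
\end{proof}

A \emph{hexagon} is a cycle of length six. A \emph{theta} consists of two branch vertices joined by three internally disjoint paths. It is \emph{small} if the paths have lengths $(3,3,3)$ or $(2,4,4)$. In $G$ these are the only possible thetas with at most ten edges. Hence the union of two hexagons that share a path of length two contains a small theta.

The Pappus and Desargues graphs are the incidence graphs of the configurations with these names. Their automorphism groups are transitive on directed paths of length three, and they have $18$ and $20$ hexagons respectively.\begin{lemma}\label{PD}
Let $Z$ be the Pappus or Desargues graph.
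\begin{enumerate}
\item For any edges $e,e',e''$, some hexagon avoids $e'$, $e''$ and both ends of $e$.
\item After the deletion of any point and any line, $Z$ still contains a small theta.
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity, a path of length $0,1,2,3$ lies in $6,4,2,1$ hexagons respectively. So part 1 excludes at most $(6+6-4)+4+4=16$ hexagons.

Each path of length two determines a theta of type $(2,4,4)$. There are $54$ or $60$ of these thetas, and each vertex lies in $27$ of them. This proves 2 for the Desargues graph. In the Pappus graph a point and a line are at distance at most three. They therefore lie in a common theta, and together meet at most $53$.
\end{proof}

\section{Some auxiliary lemmas}

The lemmas of this section first describe how a cycle is closed, and then classify the excessive realizations that could obstruct our construction. The last three lemmas provide the realizations and the cycle from which the construction starts.

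We begin with notation. The graph $G^+$ is either $G$, or a graph without $4$-cycles obtained from $G$ by adding one edge $e=p\ell$ between a point $p$ and a line $\ell$. When $G^+=G$, conditions that mention $e$, $p$ or $\ell$ are void. Let $C=w_1\dots w_k$ be an induced cycle of $G$ that avoids $p$ and $\ell$, with indices modulo $k$. Let $o_j$ be the third neighbour of $w_j$, and put
\[
B=G^+-V(C).
\]
Note that $f(B)=f(G^+)$ and $o_{j-1}\ne o_{j+1}$.

We only consider injective realizations of $B$ in which $o_j$ and $o_{j+1}$ are never incident. This holds for faithful realizations, and for restrictions of injective realizations of $G^+$. A \emph{closure} is a choice of elements $z_j$ for the vertices $w_j$ that extends the given realization to $G^+$. It is \emph{injective} if the extension is.

In a closure we have $z_{j+1}=z_j\times o_{j+1}$. Composing the linear maps
\[
o_j^\perp\to o_{j+1}^\perp,\qquad z\mapsto z\times o_{j+1},
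\]
around $C$ gives an endomorphism $M$ of the two-dimensional space $o_1^\perp$. The closures correspond to the eigenvectors of $M$, up to scale. In particular, a closure is determined by any one of its elements.

Put $y_j=o_{j-1}\times o_{j+1}$. The three equalities $z_{j-1}=y_j$, $z_{j+1}=y_j$ and $z_{j-1}=z_{j+1}$ are equivalent. If they hold and $C$ is a hexagon, then $z_{j+2}$ and $z_{j+4}$ are both incident with $y_j$ and with $z_{j+3}$. Therefore
\begin{equation}\label{fold}
z_{j+3}=y_j\qquad\text{or}\qquad z_{j+2}=z_{j+4}=y_{j+3}.
\end{equation}

A hexagon is always induced, and its six vertices $o_j$ are distinct. We also write it as $q_1s_3q_2s_1q_3s_2$, where the $q_i$ are points. The third neighbour of $q_i$ is then called $m_i$, and that of $s_i$ is called $a_i$. So $a_i$ and $m_j$ are not incident when $i\neq j$. A \emph{centre} is a common neighbour in $B$ of $m_1,m_2,m_3$ or of $a_1,a_2,a_3$. The hexagon is \emph{doubly centred} if it has centres of both kinds. Finally, put
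\[
N_{ij}=m_i\cdot a_j,\qquad P=N_{12}N_{23}N_{31},\qquad Q=N_{21}N_{32}N_{13},\qquad D=\det(N_{ij}).
\]

\begin{lemma}\label{Disc}
We have $\det M=\prod_j o_j\cdot o_{j+1}$. If $C$ is a hexagon, then
\[
(\tr M)^2-4\det M=(P-Q+D)^2-4PD.
\]
\end{lemma}

\begin{proof}
Define an area form on $o^\perp$ by $z\times z'=[z,z']\,o$. The identity $(z\times o')\times(z'\times o')=\det(z,z',o')\,o'$ shows that the map from $o^\perp$ to $o'^\perp$ multiplies area by $o\cdot o'$. This gives the determinant.

For a hexagon, $M$ is conjugate to $-T$, where $T$ is the endomorphism of $m_1^\perp$ composed of the maps
\begin{equation}\label{persp}
m_i^\perp\to m_j^\perp,\qquad q\mapsto N_{jh}\,q-(m_j\cdot q)\,a_h,
\end{equation}
for $(i,j,h)=(1,2,3),(2,3,1),(3,1,2)$. As we are proving a polynomial identity, we may assume that the $m_i$ are independent. Use the coordinates $(m_j\cdot q,\,m_h\cdot q)$ on $m_i^\perp$. Then \eqref{persp} has the matrix
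$\left(\begin{smallmatrix}-N_{hh}&N_{jh}\\-N_{ih}&0\end{smallmatrix}\right)$, and
\[
\tr T=-N_{11}N_{22}N_{33}+N_{11}N_{23}N_{32}+N_{22}N_{13}N_{31}+N_{33}N_{12}N_{21}=P+Q-D.
\]
Since $\det T=PQ$, the formula follows.
\end{proof}

The next lemma shows that an excessive realization allows every such cycle to move while the rest stays fixed.

\begin{lemma}\label{Scalar}
Let $G$ be cyclically $5$-connected and let $x$ be an excessive realization of $G^+$. Then $x|_B$ is generic, $M$ is scalar, and $x$ has a stress that is nonzero on every edge of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Foreign} and \eqref{cut}, a subgraph of $G^+$ of minimum degree at least three contains every vertex. So $B$ is constructible, and $t(x|_B)\le f(G^+)$. The field $\mathbb{Q}(x)$ is generated over $\mathbb{Q}(x|_B)$ by the one parameter of $x_{w_1}$. Hence $x|_B$ is generic and this parameter is transcendental. A $2\times2$ matrix with a transcendental eigendirection is scalar.

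The support of a nonzero stress contains every vertex. It therefore contains all three edges at each vertex other than $p$ and $\ell$, and so all edges of $G$.
\end{proof}

We now use auxiliary graphs to rule out coincidences in a generic realization of $B$. Each coincidence would give an excessive realization of a graph that is too sparse to have one.

\begin{lemma}\label{Base}
Let $G$ be cyclically $5$-connected, and take a generic realization of $B$. If $G^+\ne G$, assume that it extends to an excessive realization of $G^+$.
\begin{enumerate}
\item The realization of $B$ is faithful.
\item An element incident with three vertices of $B$ is a vertex of $B$.
\item Let $C$ be a hexagon, and suppose that $y_j$ and $y_{j+3}$ are incident. If $G^+\ne G$, suppose also that $o_j$ and $o_{j+3}$ are not adjacent in $G^+$. Then $y_j$ and $y_{j+3}$ are vertices of $B$.
\end{enumerate}
\end{lemma}

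\begin{proof}
\textit{1.} Adding an unwanted incidence to $B$ as an edge makes the realization excessive. The resulting graph has a nonempty core, which avoids $C$ and has at most four foreign ends. This contradicts \eqref{cut}.

\textit{2.} By duality, suppose that a point $y$ lies on three lines of $B$ and is not a vertex of $B$. Add $y$ as a new vertex joined to these lines. The realization becomes excessive, so there is a nonempty core. Let $A$ be its set of vertices in $V$. There are at most five foreign ends, while $\delta(A)\ge5$. So $G^+\ne G$, the core contains $y$ and $e$, and the edges leaving $A$ are one edge at each of the three lines, an edge $p'\ell$ and an edge $p\ell'$.

Take the stress from Lemma~\ref{Scalar}, and apply the matrix in Lemma~\ref{Stress}(3) to $y$. The three lines contribute nothing, so
\[
\omega_{p'\ell}(\ell\cdot y)\,p'+\omega_{p\ell'}(\ell'\cdot y)\,p=0.
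\]
As $p'\ne p$, the point $y$ lies on both $\ell$ and $\ell'$. Hence $y=p$, a contradiction.

\textit{3.} If $y_{j+3}$ is a vertex of $B$, then it differs from $o_{j\pm1}$, since it is incident with $o_{j\pm2}$. So $y_j$ is a vertex of $B$ by 2, and conversely.

Suppose that neither is. Add both as new vertices, joined to each other and to their defining vertices $o_i$. The realization becomes excessive. As $B$ is constructible, the core of the new graph contains a new vertex. Hence it contains both, together with $o_{j\pm1}$ and $o_{j\pm2}$. Let $A$ be its set of vertices in $V$. The only edges that can leave $A\cup V(C)$ are $w_jo_j$, $w_{j+3}o_{j+3}$, and one edge at each of $p$ and $\ell$.

We may assume that $o_j$ is not an end of $e$. It has degree two in the new graph, so $o_j\notin A$. If $G^+=G$, this contradicts \eqref{cut}. Otherwise, choose a neighbour $b$ of $o_j$ in $B$ that is not an end of $e$. By hypothesis $b$ is none of the $o_i$, so it has a further neighbour $b'$ in $B$ that is not an end of $e$. Neither $b$ nor $b'$ can be in the core. Thus three vertices lie outside $A\cup V(C)$, again contradicting \eqref{cut}.
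\end{proof}

To handle a closure that is not injective, we follow the cycle until the first repetition.

\begin{lemma}\label{Walk}
Take a generic realization of $B$ and a closure $z$ that is not injective. Suppose that $z_1$ is not a vertex of $B$, that $z_1$ is incident with a vertex $c\notin\{o_1,o_3\}$ of $B$, and that $z_2\ne c$. Let $r<k$ be least such that $z_{r+1}$ is a vertex of $B$ or one of $z_1,\dots,z_r$.

Then we can add the edge $w_1c$ and one other edge to the subgraph of $G^+$ induced by $V(B)\cup\{w_1,\dots,w_r\}$, so that the resulting graph has an excessive realization. If $z_{r+1}=z_1$ and $r>2$, the other edge is $w_rw_1$.
\end{lemma}

\begin{proof}
After $w_1c$ is added, the graph has the same value of $f$ as $B$, and the elements $z_1,\dots,z_r$ extend the realization of $B$ injectively. It is enough to find one more incidence.

Let $v$ be the vertex with element $z_{r+1}$. If $v$ is not yet adjacent to $w_r$, add $w_rv$. Otherwise $v=w_{r-1}$, since $z_{r+1}\ne o_r$ and $z_2\ne c$. In that case add $w_{r-1}o_{r+1}$. This edge is new because $o_{r+1}\ne o_{r-1}$ and $o_3\ne c$.
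\end{proof}

We can now classify the excessive realizations of $G^+$. We first treat the case where a hexagon is available.

\begin{lemma}\label{Hex}
Let $G$ be cyclically $5$-connected. Suppose that $G^+$ has an excessive realization and that a hexagon $C$ avoids $p$ and $\ell$. Then $n\le11$. If $G^+=G$, then $G$ is the Pappus or Desargues graph.
\end{lemma}

\begin{proof}
By Lemma~\ref{Scalar}, $M$ is scalar, so for each $j$ there is a closure with $z_{j+1}=y_j$.

Suppose first that the $m_i$ are not concurrent, or dually that the $a_i$ are not collinear. By \eqref{fold}, $y_j$ is incident with $y_{j+3}$ for all $j$. The three elements $y_j$ formed from the independent triple are independent. So the other three do not all coincide, and both triples are independent.

If $o_j$ were incident with $o_{j+3}$, then the distinct elements $y_{j+1},o_{j+3}$ would both be incident with the distinct elements $o_j,y_{j+4}$. So Lemma~\ref{Base}(3) applies, and the $y_j$ are six vertices of $B$, different from the $o_i$. The vertices $w_j,o_j,y_j$ form a copy of the Pappus graph in $G^+$. By Lemma~\ref{Foreign} and \eqref{cut} it contains every vertex, and we are done.

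By Lemma~\ref{Base}(2), we may now assume that every hexagon avoiding $p$ and $\ell$ is doubly centred. Let $O$ be the common neighbour of the $m_i$, and $L$ that of the $a_i$. The set $U$ of the fourteen vertices $q_i,s_i,m_i,a_i,O,L$ spans eighteen known edges of $G^+$.

\textit{Case 1.} None of $L,a_1,a_2,a_3$ is an end of $e$, or the dual statement holds. Assume the former, and let $b_i$ be the third neighbour of $a_i$. For $\{i,j,h\}=\{1,2,3\}$, the hexagon
\begin{equation}\label{Ch}
C_h=L\,a_i\,s_i\,q_h\,s_j\,a_j
\end{equation}
avoids $p$ and $\ell$. So $b_i,b_j,m_h$ have a common neighbour $c_h$ outside $C_h$.

If no $c_h$ equals $O$, then the $b_i$ and $c_h$ are six distinct vertices outside $U$. Together with $U$ they form a copy of the Desargues graph, which again contains every vertex.

Suppose that $c_h=O$. Then either $b_i=m_i$ and $b_j=m_j$, or one of these equalities holds and $e$ joins $O$ to a vertex outside $U$. In both cases $U$ spans at least nineteen edges of $G$, so $\delta(U)\le4$ and $n\le8$. If $G^+=G$, then $\delta(U)\le 2$, so $n=7$. This is impossible, as the Fano configuration has no injective realization.

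\textit{Case 2.} Otherwise, after renumbering, $e=OL$ or $e=a_1m_1$. Let $b_i$ and $c_i$ be the third neighbours in $G$ of $a_i$ and $m_i$ respectively. We may assume that they lie outside $U$, since otherwise $n\le8$. They are distinct, as there are no $4$-cycles.

Let $F$ be the field generated by the elements outside $U$. Its transcendence degree is at most $f(G-U)=n-4$. Since $m_i=O\times c_i$, $a_i=L\times b_i$ and $f(B)=n-1$, the pair $(O,L)$ has transcendence degree at least three over $F$.

Regard $O$ and $L$ as variables for the moment, and write
\[
\lambda=O\cdot L,\qquad \beta_j=O\cdot b_j,\qquad \gamma_i=c_i\cdot L,\qquad \kappa_{ij}=c_i\cdot b_j .
\]
Then $N_{ij}=\lambda\kappa_{ij}-\gamma_i\beta_j$, so $\Psi=(P-Q)/\lambda$ is a polynomial. By \eqref{persp}, the map $T$ satisfies $T(O)=P\,O$ and $L\cdot T(q)=P\,(L\cdot q)$. Since $\det T=PQ$, we obtain the polynomial identity
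\[
T(c_1)=Q\,c_1+\gamma_1\Psi\,O.
\]
In our realization $T$ is scalar and $\gamma_1\neq0$, so $\Psi=0$.

The incidence $e$ says that $\lambda=0$ or $N_{11}=0$. In the second case $\kappa_{11}\neq0$, since otherwise $a_1$ and $c_1$ would both lie on $b_1$ and $m_1$. So in both cases $e$ is expressed by a bilinear form of rank at least two, which defines an irreducible hypersurface in $\mathbb{P}^2\times\mathbb{P}^2$. Our pair $(O,L)$ is a generic point of it over $F$. Hence $\Psi$ vanishes on the whole hypersurface.

The hypersurface contains all pairs with $L=O\times c_1$. For these, $\lambda=\gamma_1=0$ and
\[
\Psi=\beta_1\gamma_2\gamma_3(\kappa_{12}\beta_3-\kappa_{13}\beta_2).
\]
As $O$ is arbitrary and $b_2\ne b_3$, we get $\kappa_{12}=\kappa_{13}=0$. Dually, $\kappa_{21}=\kappa_{31}=0$. By Lemma~\ref{Base}(1), these four incidences are edges of $G$. So $U$ and the $b_i,c_i$ form a set of twenty vertices with $\delta\le4$, and $n\le11$.
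\end{proof}

\begin{lemma}\label{Excess}
\leavevmode
\begin{enumerate}
\item A connected cubic graph with an excessive realization is the Pappus or Desargues graph.
\item If $G$ is cyclically $5$-connected and $G+e$ has an excessive realization, then $n\le11$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a graph $G$ as in 1 is cyclically $5$-connected. Suppose that a smallest cyclic cut has $d\le4$ edges. These edges are pairwise disjoint, since a vertex on two of them could be moved to the other side. Also $d\ge2$, by the congruence modulo $3$.

By Lemma~\ref{Stress}, there is a stress that is nonzero on every edge. The relation in Lemma~\ref{Stress}(3) shows that the ranks of the $d$ points and of the $d$ lines of the cut add up to at most $d$. So $d=4$ and the four points lie on a line $y$.

If $y$ is a vertex, add an edge from it to one of these points that is not its neighbour. Otherwise add $y$ as a new vertex joined to three of the points. Then delete an edge of $G$ whose ends still have degree three. The resulting graph has $f=n$, so its realization is excessive. Its core has at most three foreign ends and misses at least two vertices of $V$. This gives a cyclic cut with at most three edges, a contradiction.

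We now treat both parts together, proving 1 before 2. Let $C$ be a shortest cycle of $G$ avoiding $p$ and $\ell$. By Lemma~\ref{Hex}, it is enough to obtain a contradiction when $k\ge8$. By minimality, a vertex outside $C$ other than $p$ and $\ell$ has at most one neighbour on $C$.

\medskip
\textit{Claim. There is an index $j$ such that $o_j\notin\{p,\ell\}$, and $o_{j-1}$ and $o_{j+1}$ have no common neighbour in $B$.}

\medskip
A common neighbour gives a hexagon, which must contain $p$ or $\ell$. So the claim is clear if $G^+=G$. Suppose that it fails for $G^+\neq G$. Call the $k/2$ indices $j$ for which $o_j$ is a line \emph{gaps}, with \emph{ends} $o_{j\pm1}$. Every gap is of one of the following kinds:
\begin{itemize}
\item[(a)] one end is $p$;
\item[(b)] $o_j=\ell$;
\item[(c)] both ends are neighbours of $\ell$ other than $p$.
\end{itemize}
The ends of a gap of kind (b) are not incident with $\ell$. So both neighbouring gaps are of kind (a), with $o_{j\pm3}=p$. Thus if $\ell$ has a neighbour on $C$, then $p$ has at least two, and dually.

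If neither has a neighbour on $C$, then all gaps are of kind (c), and $\ell$ has at least four neighbours other than $p$. This is impossible, so both have at least two neighbours on $C$. Two gaps of kind (b) have four distinct ends. Each of these has a common neighbour with $p$ in $B$, different from $\ell$. But $p$ has at most one neighbour in $B$ other than $\ell$, and that line has only two other points. This proves the claim.

Renumber so that $j=0$. By duality assume that $o_{\pm1}$ are points. We can orient $C$ so that $o_{-1}\ne p$ and $o_{-1}$ is not adjacent to $o_2$. To see this, first arrange that $o_{-1}\ne p$. If $o_{-1}$ is adjacent to $o_2$, then the resulting hexagon shows that $o_2=\ell$. In that case $o_1\ne p$ and $o_{-2}\ne\ell$, because consecutive vertices $o_i$ are not incident, and the opposite orientation works.

Since $M$ is scalar, there is a closure with $z_{-1}=z_1=y_0$. By the claim and Lemma~\ref{Base}(1), $y_0$ is not a vertex of $B$. Apply Lemma~\ref{Walk} with $c=o_{-1}$, noting that $r\le k-2$. We get a graph with at most three foreign edges and an excessive realization. Let $A$ be the vertex set of a component of its core.

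Suppose that $\delta(A)\le4$. Then $V\setminus A=\{w_{-1},w_0\}$, so $r=k-2$ and the two added edges are $w_1o_{-1}$ and $w_rw_1$. But then $o_0$ has degree at most two and is not in $A$, a contradiction.

Hence $\delta(A)\ge5$. By Lemma~\ref{Foreign}, the component is cubic and contains three foreign edges. This is impossible if $G^+=G$, which proves 1. If $G^+\neq G$, the component is the whole core. By Lemma~\ref{Count}(1) and part 1, it is the Pappus or Desargues graph. Lemma~\ref{PD}(1) now gives a hexagon of $G$ avoiding $p$ and $\ell$, contrary to $k\ge8$.
\end{proof}

It follows that closures of a generic realization can fail to be injective only for combinatorial reasons.

\begin{lemma}\label{Degenerate}
Let $G^+=G$ be cyclically $5$-connected with $n\ge12$, and let $C$ be a shortest cycle. Take a generic realization of $B$ and a closure $z$ that is not injective. Then $C$ is a hexagon, and one of the following holds:
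\begin{itemize}
\item[(i)] for some $j$, the element $z_{j-1}=z_{j+1}=z_{j+3}$ is a centre;
\item[(ii)] for some $j$, the elements $z_{j\pm1}=y_j$ and $z_{j\pm2}=y_{j+3}$ are adjacent vertices of $B$;
\item[(iii)] every $z_j$ is a vertex of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses of Lemma~\ref{Walk} cannot hold. Indeed, by Lemma~\ref{Foreign} and \eqref{cut}, every component of the resulting core would be cubic and contain both foreign edges. The core would then be the Pappus or Desargues graph and would miss at most two vertices, giving $n\le11$.

The $o_j$ are distinct, as $C$ is shortest. Suppose that $G$ has no hexagon. If some $z_j$, say $z_0$, is a vertex $c$ of $B$, then $z_1$ is not a vertex of $B$, $c\ne o_3$ and $z_2\ne c$. A failure of any of these would give a hexagon, by faithfulness. So Lemma~\ref{Walk} applies. If no $z_j$ is a vertex of $B$, then we may assume that $z_1=z_i$ with $i\ne1$. After reversing $C$ if necessary, $i\ne3$, and Lemma~\ref{Walk} applies with $c=o_i$. Hence $C$ is a hexagon.

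If two of the $z_j$ coincide, then \eqref{fold} and Lemma~\ref{Base} give (i) or (ii). Suppose that they are distinct and that (iii) fails. We may assume that $z_0$ is a vertex $c$ of $B$ and that $z_1$ is not. Here $c\ne o_3$, since otherwise $z_1=y_2=z_3$. So Lemma~\ref{Walk} applies, a contradiction.
\end{proof}

We turn to existence. A \emph{forbidden subgraph} is an induced subgraph isomorphic to the Pappus or Desargues graph with one edge deleted. The next lemma says when Steinitz's construction can avoid unwanted incidences.

\begin{lemma}\label{Greedy}
Let $H$ be a constructible graph of maximum degree at most three, without $4$-cycles or forbidden subgraphs. Then $H$ has a real faithful generic realization. In such a realization no four points are collinear and no four lines are concurrent.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $v$ have degree at most two, and take a real faithful generic realization of $H-v$. If $v$ has degree at most one, place it using new algebraically independent parameters.

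Otherwise its element is determined. It is not a vertex of $H-v$, by faithfulness and the absence of $4$-cycles. Suppose that it is incident with a non-neighbour $u$. Then $H+uv$ has an excessive realization. Every component of the core contains $uv$, so the core is connected. Only $u$ can have degree four, so the core is cubic by Lemma~\ref{Foreign}(1). By Lemma~\ref{Excess}(1), deleting $uv$ from the core leaves a forbidden subgraph of $H$, a contradiction.

If four points lay on a line, this line would not be a vertex. Adding it with four edges would lower $f$ by two. As before, the core would be empty, or connected and cubic, which contradicts Lemma~\ref{Count}(2). The statement about lines is dual.
\end{proof}

Configurations with a small cyclic cut can now be realized by gluing.

\begin{lemma}\label{Glue}
If $G$ has no forbidden subgraph and is not cyclically $5$-connected, then $G$ is geometric.
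\end{lemma}

\begin{proof}
Choose a cyclic cut with $\delta(A)$ least, and subject to this with $|A|$ least. Put $A'=V\setminus A$. The edges of the cut are pairwise disjoint. No two of their ends in $A$ are adjacent. Otherwise we could move both to $A'$ without changing $\delta(A)$, and the remaining set, which has at least four vertices, would still contain a cycle.

Realize the graphs induced by $A$ and $A'$ as in Lemma~\ref{Greedy}. We will move $A$ by a real projective transformation $g$, so that the incidences between the two sides are exactly the edges of the cut. The result is then injective, and hence faithful, because a vertex has at least two neighbours on its own side and at most one on the other. Up to duality, the numbers of points and lines of $A$ in the cut are $(3,0)$, $(2,2)$ or $(1,1)$.

\textit{Case $(3,0)$.} Let the edges be $p_i\ell_i$ with $p_i\in A$. The matrices $g$ with $\ell_i\cdot gp_i=0$ form a linear space. So it is enough to avoid each unwanted incidence separately, with $g$ invertible.

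If the $p_i$ are not collinear, send them to general points $X_i$ of the lines $\ell_i$. Then $X_i$ lies on no other line of $A'$, and the sides $X_iX_j$ contain no point of $A'$. Consider the transformations fixing each $X_i$. The orbit of any other point is dense in a side or in the plane. The orbit of any line other than a side is dense in the pencil at some $X_i$ or in the dual plane. So every unwanted incidence can be avoided.

If the $p_i$ are collinear, send them to the points where a general line $\Lambda$ meets the $\ell_i$. No other point of $A$ is sent to $\Lambda$, by Lemma~\ref{Greedy}, and no point of $A'$ lies on $\Lambda$. The same argument now works with the transformations that fix $\Lambda$ pointwise.

\textit{Case $(2,2)$.} Let the edges be $p_i\ell_i$, with $p_1,p_2,\ell_3,\ell_4\in A$. Two distinct points and two distinct lines with no incidences between them are determined up to a real projective transformation by the ratio
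\[
\chi=\frac{(p_1\cdot\ell_3)(p_2\cdot\ell_4)}{(p_1\cdot\ell_4)(p_2\cdot\ell_3)}.
\]
Let $F$ be the field generated by the two realizations. Choose a point $X_1$ on $\ell_1$ and lines $L_3,L_4$ through $p_3,p_4$, using three real parameters that are algebraically independent over $F$. The point $O=L_3\times L_4$ is generic over $F$. For fixed $L_3$ and $L_4$, the equation
\[
(X_1\cdot L_3)(X_2\cdot L_4)=\chi\,(X_1\cdot L_4)(X_2\cdot L_3)
\]
defines a projectivity from $\ell_1$ to $\ell_2$. So it determines a point $X_2$ on $\ell_2$ that is transcendental over $F(L_3,L_4)$.

The parameters of $X_1,X_2,L_3$ are also independent. To prove this, note that $L_4$ passes through $Y=(X_1\cdot L_3)X_2-\chi(X_2\cdot L_3)X_1$. So they determine $L_4$ unless $Y=p_4$. If $Y=p_4$, then $X_2$ and the ratio $(X_1\cdot L_3)/(X_2\cdot L_3)$ are defined over $F(X_1)$. This forces $p_3$ onto the line $X_1X_2$ as well. That line is then defined over $F$, so it equals both $\ell_1$ and $\ell_2$, a contradiction. In particular, the line $\Lambda=X_1\times X_2$ is generic over $F$.

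Take $g$ sending $p_1,p_2,\ell_3,\ell_4$ to $X_1,X_2,L_3,L_4$, and compose it with a general central collineation with centre $O$ and axis $\Lambda$. The points $X_1,X_2,O$ have no unwanted incidence with a line of $A'$. Any other image point off $\Lambda$ is general on a line through $O$, and $O$ lies on no line of $A'$. Any other image point on $\Lambda$ moves along $\Lambda$ when $L_3$ varies with $X_1,X_2$ fixed, so it is generic over $F$. Thus no point of $A$ has an unwanted incidence. The dual argument, which uses the independence of $X_1,L_3,L_4$, deals with the lines of $A$.

\textit{Case $(1,1)$.} Add a general point and a general line to each side, and use the previous case.
\end{proof}

Our last lemma finds a suitable cycle in the presence of small thetas. Call a hexagon $C$ \emph{surrounded} if, for every $j$, there is a path of length three from $o_j$ to $o_{j+1}$ in $G-V(C)$.

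\begin{lemma}\label{Choice}
Let $G$ be cyclically $5$-connected with $n\ge13$. If $G$ contains a small theta, then it has a hexagon that is neither surrounded nor doubly centred.
\end{lemma}

\begin{proof}
By \eqref{cut}, every set $A$ with $3\le|A|\le22$ has $\delta(A)\ge5$. Suppose that every hexagon is surrounded or doubly centred. We say that two vertices are \emph{joined} if they have a common neighbour.

\textit{Case 1. Some hexagon is doubly centred.} Define $U$ as in the proof of Lemma~\ref{Hex}, and let $b_i$ and $c_i$ be the third neighbours of $a_i$ and $m_i$. Since $\delta(U)\ge5$, these are six distinct vertices outside $U$. Consider the hexagon $C_h$ of \eqref{Ch}. If it is doubly centred, then $b_ic_h$ and $b_jc_h$ are edges. If it is surrounded, then the paths from $b_i$ to $q_j$ and from $b_j$ to $q_i$ show that $b_ic_j$ and $b_jc_i$ are edges. Two of the three hexagons $C_h$ satisfy the same alternative, and they give four distinct edges. So $U$ and the $b_i,c_i$ form a set of twenty vertices with $\delta\le4$, a contradiction.

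From now on every hexagon is surrounded.

\textit{Case 2. There is a theta of type $(3,3,3)$.} Write its paths as $u\,s_i\,q_i\,v$, with $u$ a point. Let $a_i$ and $m_i$ be the third neighbours of $s_i$ and $q_i$. Let $W$ be the set of these fourteen vertices, and let $\varepsilon$ be the number of edges $a_im_j$. Then $\delta(W)=12-2\varepsilon$, so $\varepsilon\le3$.

For $i\ne j$, the hexagon that omits the $i$th path is surrounded. The path from $s_i$ to $a_j$ shows that $a_i,a_j$ are joined or that $a_jm_i$ is an edge. Call $\{i,j\}$ \emph{double} if both $a_im_j$ and $a_jm_i$ are edges. If $\{i,j\}$ is not double, then $a_i,a_j$ are joined, and dually so are $m_i,m_j$. Moreover, there is a path of length three from $a_i$ to $m_i$ outside the theta.

Let $W'$ consist of $W$ and all vertices with at least two neighbours in $W$, so that $|W'|\le20$. Let $\sigma$ count the edges leaving $W'$ from the $a_i$ and the added lines. There are $6-\varepsilon$ edges leaving $W$ from the $a_i$. An added line through two of the $a_i$ lowers this count by at least one, and a line through all three lowers it by three.

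\textit{Case 2.1. $\varepsilon>0$.} We show that $\sigma\le2$. Suppose that there is no double pair. Then either the $a_i$ lie on one added line, or they are joined by three lines that use all six of their remaining edges. In the latter case one of these lines is some $m_h$. Both possibilities give $\sigma\le2$. If $\{1,2\}$ is double, then $a_3$ is joined to $a_1$ and to $a_2$. At least $4-\varepsilon$ of these two joins use added lines, so again $\sigma\le2$. With the dual bound, we get $\delta(W')\le4$, a contradiction.

\textit{Case 2.2. $\varepsilon=0$.} The $a_i$ are pairwise joined by one line or by three, the dual holds for the $m_i$, and $\delta(W')\le6$. If there are three lines and three points, then the path from $a_1$ to $m_1$ gives a further edge inside $W'$, and $\delta(W')\le4$. If there are one line and three points, then the paths from $a_1$ to $m_1$ and from $a_2$ to $m_2$ give two vertices, each with two neighbours in $W'$. Adding them gives $\delta\le4$. The dual situation is the same.

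So for every theta of type $(3,3,3)$, the $a_i$ have a common neighbour $L$, the $m_i$ have a common neighbour $O$, and the third neighbours $b_i$ of $a_i$ and $c_i$ of $m_i$ are adjacent. Apply this to the thetas with branch vertices $L,u$ and $v,O$. It shows that the $b_i$ have a common neighbour, and so do the $c_i$. We have now found all edges at a set of $24$ vertices, so $n=12$, a contradiction.

\textit{Case 3. There is a theta of type $(2,4,4)$, but none of type $(3,3,3)$.} Now $o_j$ and $o_{j+3}$ are not adjacent for any hexagon. By duality, let the branch vertices $u,v$ be points. Write the paths as $u\,s_1\,v$ and $u\,s_i\,q_i\,s_i'\,v$ for $i=2,3$. Let $a_i,m_i,b_i$ be the third neighbours of $s_i,q_i,s_i'$. The points $a_1,a_2,a_3,b_2,b_3$ are distinct and lie outside the theta, and $a_1$ is not adjacent to $m_2$ or $m_3$. Any failure would give a $4$-cycle or a theta of type $(3,3,3)$.

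The hexagon formed by the first two paths is surrounded. The path from $s_3$ to $a_1$ shows that $a_1$ is joined to $a_3$. By symmetry, $a_1$ is joined to each of $a_2,a_3,b_2,b_3$, so its two lines other than $s_1$ contain these four points. The theta, the five points and the two lines form a set $W$ with $|W|=16$ and $\delta(W)=6$.

The path from $s_3$ to $a_2$ shows that $a_2$ is joined to $a_3$ or to $q_3$. The joining line is not in $W$, since a line through $a_1,a_2,a_3$ would form a theta of type $(3,3,3)$ with $u$. Likewise, $b_2$ is joined to $b_3$ or $q_3$ by a line outside $W$. Adding these two lines, or this one line if they coincide, gives a set with $\delta\le4$. This is the final contradiction.
\end{proof}

\section{Determining the realizability of $n_3$-configurations}

We can now prove the main theorem. The work that remains concerns cyclically $5$-connected configurations. For these we place $B$ in a special position, described by an auxiliary graph with independent incidence equations, and then perturb it so that the cycle has real closures.

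\begin{theorem}\label{Main}
An $n_3$-configuration, connected or not, is geometric if and only if
\begin{itemize}
\item no connected component is the Fano, M\"obius--Kantor or anti-Pappian configuration, and
\item its incidence graph has no induced subgraph isomorphic to the Pappus or Desargues graph with one edge deleted.
\end{itemize}
\end{theorem}

\begin{proof}
The first condition is necessary by Theorem~\ref{Small}. The second is necessary because the theorem of Pappus or Desargues would force the missing incidence.

For the converse, we can realize the components separately and move them by general projective transformations. So let $G$ be connected. By Theorem~\ref{Small} and Lemma~\ref{Glue}, we may assume that $n\ge13$ and that $G$ is cyclically $5$-connected. We will find a shortest cycle $C$ and a real generic realization of $B=G-V(C)$ that has a real injective closure.

\textit{Case 1. $G$ has no hexagon, or $G$ contains a small theta.} Let $C$ be any shortest cycle in the first situation, and the hexagon given by Lemma~\ref{Choice} in the second. There is an index $j$ such that $B$ has no path of length three from $o_j$ to $o_{j+1}$. So $H=B+o_jo_{j+1}$ has no $4$-cycle, and its maximum degree is three.

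A nonempty core of $H$, or a forbidden subgraph with its missing edge restored, would avoid $C$ and have at most four foreign ends. This is impossible by \eqref{cut}. So $H$ has a real faithful realization, by Lemma~\ref{Greedy}. In it, exactly one of the factors of $\det M$ in Lemma~\ref{Disc} vanishes. By Lemmas~\ref{Stress}(4) and~\ref{Count}(3), there is a real generic realization of $B$ with $\det M<0$. It has two distinct real closures.

Suppose that neither is injective, and apply Lemma~\ref{Degenerate}. Then $C$ is a hexagon. Alternative (iii) would make it surrounded. A closure of kind (i) or (ii) is determined by any element $y_j$ that it contains, and one of kind (ii) contains every centre. Since $C$ is not doubly centred, it follows that $C$ has no centre, and that both closures are of kind (ii), with different values of $j$ modulo $3$. The vertices $w_i,o_i$ and the four vertices $y_i$ of these closures then span at least $22$ edges on $16$ vertices. This set has $\delta\le4$, contradicting \eqref{cut}.

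\textit{Case 2. $G$ has a hexagon $C$, but no small theta.} No two of the $m_i$, and no two of the $a_i$, have a common neighbour in $B$. Form $H$ from $B$ by adding a point $O$ adjacent to $m_1,m_2,m_3$ and a line $L$ adjacent to $a_1,a_2$. Then $H$ has maximum degree three and no $4$-cycle.

A nonempty core of $H$ would avoid $L$ and have at most three foreign ends, so $H$ is constructible by \eqref{cut}. If a forbidden subgraph contains $L$, then $L$ is an end of its missing edge. So in any case, deleting from a forbidden subgraph the line of its missing edge, and $O$ if it occurs, leaves a subgraph of $G$. By Lemma~\ref{PD}(2), there is no forbidden subgraph.

Take a real faithful realization of $H$. In it, $P$, $Q$ and $\det(a_1,a_2,a_3)$ are nonzero, while $\det(m_1,m_2,m_3)=0$. Perturbing the incidence $Om_3$ gives the last determinant either sign. Since $D$ is the product of the two determinants, we obtain a real generic realization of $B$ with $PD<0$. By Lemma~\ref{Disc}, it has a real closure.

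This closure is injective. Indeed, alternatives (i) and (ii) of Lemma~\ref{Degenerate} give a common neighbour of $o_{j-1}$ and $o_{j+1}$ in $B$. Alternative (iii) gives two hexagons through the path $w_1o_1z_1$, and hence a small theta.

In both cases we have a real injective realization $x$ of $G$ with $t(x)\ge n$. If it had an unwanted incidence $e$, it would be an excessive realization of $G+e$, since $f(G+e)=n-1$. Lemma~\ref{Excess}(2) rules this out, so $x$ is faithful.
\end{proof}

The theorem confirms Conjecture~\ref{Steinitz} for several natural classes. It also shows that the example of Dorwart and Gr\"unbaum is as small as possible.

\begin{corollary}
An $n_3$-configuration is geometric in each of the following cases:
\begin{enumerate}
\item it is $3$-connected and $n\ge11$;
\item it is triangle-free, that is, its incidence graph has no hexagon;
\item it is connected and $11\le n\le15$.
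\end{enumerate}
\end{corollary}

\begin{proof}
The vertex set $A$ of a forbidden subgraph has $\delta(A)=2$, which gives 1. All five obstructions contain hexagons, which gives 2.

For 3, the complement of $A$ has $s\ge1$ points and $s$ lines. One of these lines contains two of the points, and the others contain three. Counting pairs of points gives $3(s-1)+1\le\binom s2$, so $s\ge7$ and $n\ge9+7$.
\end{proof}

We also obtain a classification of the $n_3$-configurations that express an incidence theorem.

\begin{corollary}
Let $G$ be a connected geometric $n_3$-configuration. Suppose that for some edge $e$, every real injective realization of $G-e$ also satisfies the incidence $e$. Then $G$ is the Pappus or Desargues configuration.
\end{corollary}

\begin{proof}
By Lemma~\ref{Count}(3), $G-e$ has a real injective realization with $t=n+1$. It is an excessive realization of $G$, so Lemma~\ref{Excess}(1) applies.
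\end{proof}

\section{Algorithmic aspects}

By Theorem~\ref{Main}, one can decide whether an $n_3$-configuration is geometric without computing any coordinates.

\subsection{Testing realizability}

The input is the incidence graph, given by adjacency lists. First find the connected components, and compare those with at most twenty vertices with the three exceptional configurations. Next, for each vertex, list the connected induced subgraphs with $18$ or $20$ vertices that contain it, and compare them with the two forbidden graphs. The configuration is geometric exactly when no comparison gives a match.

\subsection{Complexity}

In a cubic graph, each vertex lies in a bounded number of connected subgraphs with at most twenty vertices. Each comparison takes constant time, so the test runs in $\mathcal{O}(n)$ time.

\section{Concluding remarks}

We have shown that, apart from three small configurations, the theorems of Pappus and Desargues account for every non-geometric $n_3$-configuration. The proof uses the published classification for $n\le12$, and needs no computer calculation beyond it.

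A faithful realization may contain three collinear points whose common line is not a line of the configuration. For example, this is forced when a configuration contains the Pappus configuration with one line deleted, and the three points of that line are attached to three different lines. Realizing a configuration as a matroid of rank three is therefore a stronger requirement. It is natural to ask whether it also has a finite list of obstructions.

Our method relies on the fact that every proper subgraph of a connected cubic graph is constructible. This fails for $n_4$-configurations, so a characterization in that case would need different ideas.

\end{document}
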